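\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\om}{\omega}
\newcommand{\iH}{\mathcal{H}}
\newcommand{\iM}{\mathcal{M}}
\newcommand{\iN}{\mathcal{N}}
\newcommand{\iU}{\mathcal{U}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\suc}{\operatorname{succ}}
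\newcommand{\res}{{\upharpoonright}}
\newcommand{\cyl}[1]{\langle #1\rangle}

\numberwithin{equation}{section}

\begin{document}

\title[A tree forcing proof of the Elekes--Stepr\=ans theorem]{A tree forcing proof of the Elekes--Stepr\=ans theorem on Hausdorff nullsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D. H. Fremlin asked whether the ideal $\iN^r_n$ of subsets of $\RR^n$ of $r$-dimensional Hausdorff measure zero must have the same covering number as the Lebesgue null ideal $\iN$. M. Elekes and J. Stepr\=ans showed that it need not: consistently $\cov(\iN)=\mathfrak d=\non(\iN)=\om_1$ and $\cov(\iN^r_n)=\mathfrak c=\om_2$. Their argument rests on J. Zapletal's theory of idealized forcing.

We give an elementary proof using finitely branching trees. All the required properties of the forcing come from fusion and one thinning lemma. The only geometric measure theory involved is a count of dyadic cubes, and the iteration is handled by the classical preservation theorems for proper forcing.
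\end{abstract}

\maketitle

\section{Introduction}

In what follows $n\ge 1$ is an integer and $r$ is a real with $0<r<n$.

\begin{definition}
A set $H\subset\RR^n$ has \emph{$r$-dimensional Hausdorff measure zero} if for each $\varepsilon>0$ it has a cover $(A_k)_{k\in\om}$ with $\sum_k(\diam A_k)^r<\varepsilon$. These sets form a $\sigma$-ideal, denoted by $\iN^r_n$.
\end{definition}

Write $\iN$ and $\iM$ for the Lebesgue null and the meagre ideal. Our reference for cardinal invariants and iterated forcing is \cite{BJ}. D. H. Fremlin \cite[534B]{Fr} located the invariants of $\iN^r_n$ in the Cicho\'n Diagram, proving in particular that
\[
\cov(\iN)\le\cov(\iN^r_n)\le\non(\iM),\qquad
\cov(\iM)\le\non(\iN^r_n)\le\non(\iN).
\]

\begin{question}[{\cite[534Z(a)]{Fr}}]
\label{q:F}
Is the first of these inequalities provably an equality?
\end{question}

A question of P. Humke and M. Laczkovich about orderings of the reals with small initial segments has a positive answer if the next one does, see \cite[Section~1]{ES}.

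\begin{question}
\label{q:HL}
Can $\add(\iN)=\cov(\iN)$ hold together with $\non(\iN^{1/2}_1)<\cov(\iN^{1/2}_1)$?
\end{question}

M. Elekes and J. Stepr\=ans settled both questions with one model.

\begin{theorem}[{\cite[Theorem 3.2]{ES}}]
\label{t:main}
The equalities $\cov(\iN)=\mathfrak d=\non(\iN)=\om_1$ and $\cov(\iN^r_n)=\mathfrak c=\om_2$ are jointly consistent with $ZFC$.
\end{theorem}

They iterate the forcing of Borel sets of non-$\sigma$-finite Hausdorff measure. Their deduction is brief, because the work is done in Zapletal's monograph: that forcing is proper \cite[4.4.2]{Za}, it is $\om^\om$-bounding and adds no splitting reals \cite[4.4.8]{Za}, and its ideal is polar \cite[3.6.4]{Za}. Already for properness, Zapletal's method goes through the determinacy of an infinite Borel game (compare \cite[Section~4]{Za2}). One then needs iteration theorems for definable forcing, and the isomorphism theorem for measures to pass from sets of $\sigma$-finite measure to nullsets. T. Goto's derivation of the answer to Question~\ref{q:F} in \cite[Remark~8.1]{Gt} quotes the same theory. Goto has also shown that the covering number does not depend on the exponent \cite{Gt2}; we do not use this.

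In Section~\ref{s:model} below we prove Theorem~\ref{t:main} without any result of \cite{ES} or \cite{Za}. We force with trees in which a node of length $k$ keeps a proportion $2^{-o(k)}$ of its possible successors. Such a tree can afford to lose a further factor of order $k^2$ at each node. This is Lemma~\ref{l:thin}, and we apply it three times: to find conditions inside sets of positive measure, to decide names, and to preserve an ultrafilter. Everything about the forcing is proved in Section~\ref{s:forcing}. The general iteration theorems that we quote are collected in Fact~\ref{f:iter}; they involve neither Hausdorff measures nor definability.

The techniques have a long history. Our forcing is a relative of Shelah's $\mathbf Q_{f,g}$ (see \cite[Section~2]{BJS}), and it is a tree forcing with norms in the style of Ros\l anowski and Shelah \cite{RS}. The proof of Lemma~\ref{l:read} is the usual one for such forcings. Preservation of non-null sets and of ultrafilters in this setting is studied in \cite{RS}, and Mej\'ia and Ramos-Garc\'ia \cite{MR} treat the preservation of selective ultrafilters by normed tree forcings in general. Lemmas~\ref{l:ultra} and~\ref{l:random} are results of these known types. In computability theory, Greenberg and Miller \cite{GM} used bushy trees to obtain a real of effective Hausdorff dimension one that computes no random real, see also \cite{KM}. What we contribute is a choice of trees for which the whole of Theorem~\ref{t:main} follows by short direct arguments.

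\section{Forcing with thick trees}
\label{s:forcing}

Let $\Sigma_k$ be the set of binary words of length $2^k$. Concatenation identifies $\prod_k\Sigma_k$ with $2^\om$, which carries the coin-tossing measure $\lambda$. A \emph{node} is a finite sequence $t$ with $t(k)\in\Sigma_k$ for $k<|t|$. For a node or a binary word $t$, let $\cyl t\subset 2^\om$ be the set of its infinite extensions.

A \emph{tree} is a non-empty set $T$ of nodes that is closed under initial segments and has no maximal element. We write $[T]\subset2^\om$ for its set of branches. For $t\in T$, let $\suc_T(t)$ be the set of immediate successors of $t$ in $T$, let $T[t]$ consist of the nodes of $T$ comparable with $t$, and put
\[
d_T(t)=|\suc_T(t)|\,/\,|\Sigma_{|t|}|.
\]
Starting at the root and always moving to a uniformly chosen successor in $T$ defines a Borel probability measure $\mu_T$ on $2^\om$, concentrated on $[T]$.

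\begin{definition}
Let $K\ge1$ be an integer. A node $t\in T$ is \emph{$K$-thick in $T$} if $|t|\ge K$ and $d_T(t)\ge 2^{-|t|/K}$. The forcing $\PP$ consists of the trees in which, for each $K$, all but finitely many nodes are $K$-thick. It is ordered by inclusion. We write $S\le_K T$ if $S\le T$ and every $t\in S$ with $\suc_S(t)\ne\suc_T(t)$ is $K$-thick in $S$.
\end{definition}

If $t\in T\in\PP$, then $T[t]\in\PP$. For each $k$, the conditions $T[t]$ with $|t|=k$ form a finite maximal antichain below $T$. So the trees in the generic filter have a unique common branch, named by $\dot y$.

\begin{remark}[Fusion]
\label{r:fusion}
The relation $\le_K$ is transitive and gets stronger as $K$ grows. If $S\le_KT$, then $S$ and $T$ have the same nodes of length at most $K$. Suppose that $T_{i+1}\le_{K_i}T_i$ for all $i$, where $K_0<K_1<\cdots$. Then $T=\bigcap_iT_i$ is a condition and $T\le_{K_i}T_i$ for all $i$. Indeed, for $t\in T$ and large $j$ we have $\suc_T(t)=\suc_{T_j}(t)$ and $T_j\le_{K_i}T_i$. So $t$ either is $K_i$-thick in $T$ or has the same successors as in $T_i$, and both assertions follow.
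\end{remark}

\begin{lemma}[Thinning]
\label{l:thin}
Let $T\in\PP$ and $\emptyset\ne E\subset T$. Suppose that for every $t\in E$, a proportion at least $(|t|+2)^{-2}$ of $\suc_T(t)$ lies in $E$. Then there is $S\le T$ with $S\setminus E$ finite.
\end{lemma}

\begin{proof}
Fix $t_0\in E$. Let $S$ consist of the initial segments of $t_0$ and the nodes reached from $t_0$ by repeatedly passing to a successor in $E$. From $t_0$ on we have $d_S(t)\ge(|t|+2)^{-2}d_T(t)$. Given $K$, both factors are at least $2^{-|t|/(2K)}$ once $t$ is long enough. Hence $S\in\PP$.
\end{proof}

\begin{lemma}
\label{l:measure}
If $T\in\PP$ and $B$ is a Borel set with $\mu_T(B)>0$, then $[S]\subset B$ for some $S\le T$.
\end{lemma}

\begin{proof}
By regularity we may assume that $B$ is closed. For $t\in T$ put $u(t)=\mu_{T[t]}(B)$, so that $u(t)$ is the average of $u$ over $\suc_T(t)$. Let
\[
E=\{t\in T: u(t)\ge 1/(|t|+1)\}.
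\]
Every level has a node with $u(t)\ge\mu_T(B)$, so $E\neq\emptyset$. If $t\in E$ has length $k$ and $\theta$ is the proportion of its successors in $E$, then
$\frac1{k+1}\le u(t)\le\theta+\frac1{k+2}$, so $\theta\ge(k+2)^{-2}$. Take $S$ from Lemma~\ref{l:thin}. Every neighbourhood of a branch of $S$ meets $B$, and $B$ is closed.
\end{proof}

Define $\pi\colon2^\om\to[0,1]^n$ by $\pi(y)_i=\sum_l y(nl+i)2^{-l-1}$ for $i<n$.

\begin{lemma}
\label{l:haus}
For every Borel set $B\in\iN^r_n$, it is forced that $\pi(\dot y)\notin B$.
\end{lemma}

\begin{proof}
Let $T\in\PP$. The constants $C_i$ below depend only on $T$, $n$ and $r$. All but finitely many nodes of $T$ are $1$-thick, so for $t\in T$ of length $k$,
\begin{equation}
\label{e:mass}
\mu_T(\cyl t)=\lambda(\cyl t)\prod_{i<k}d_T(t\res i)^{-1}\le C_0\,2^{k^2}\lambda(\cyl t).
\end{equation}
If $w$ is a binary word of length $nl$, where $l\ge1$, then $\cyl w$ is a disjoint union of sets $\cyl t$ for nodes of length $k=\lfloor\log_2(nl)\rfloor+1$. Since $k^2=o(l)$ and $r<n$,
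\[
\mu_T(\cyl w)\le C_0\,2^{k^2-nl}\le C_1\,2^{-rl}.
\]
These words correspond bijectively to the closed dyadic cubes of side $2^{-l}$ in $[0,1]^n$, and $\pi$ maps $\cyl w$ into the cube of $w$. A set of diameter less than $2^{-l}$ meets at most $2^n$ of the cubes. So whenever $\diam A<1/2$, the outer $\mu_T$-measure of $\pi^{-1}(A)$ is at most $C_2(\diam A)^r$. Summing over covers of $B$ gives $\mu_T(\pi^{-1}(B))=0$.

By Lemma~\ref{l:measure} there is $S\le T$ with $[S]\cap\pi^{-1}(B)=\emptyset$. This $\mathbf\Pi^1_1$ statement remains true in the extension, and $S$ forces $\dot y\in[S]$.
\end{proof}

\begin{definition}
Let $\dot a$ be a name for an element of the ground model. A condition $T$ \emph{decides $\dot a$ at level $h$} if $T[t]$ decides the value of $\dot a$ for every $t\in T$ of length $h$. It \emph{reads} a sequence of such names if it decides each of them at some level.
\end{definition}

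Deciding at a level passes to stronger conditions and to higher levels, and it leaves only finitely many possible values for the name.

\begin{lemma}
\label{l:read}
Let $T\in\PP$, $K\ge1$, and let $(\dot a_l)_{l\in\om}$ be names for elements of the ground model. Then some $S\le_KT$ reads this sequence. In particular, $\PP$ is $\om^\om$-bounding.
\end{lemma}

\begin{proof}
By fusion it is enough to treat one name $\dot a$. Call $t\in T$ \emph{good} if some $S\le_KT[t]$ decides $\dot a$ at some level. Fix $k\ge K$ such that $d_T(t)\ge2\cdot2^{-|t|/K}$ whenever $|t|\ge k$. Let $E$ be the set of nodes of $T$ of length at least $k$ that are not good.

If $|t|\ge k$ and at least half of the successors of $t$ are good, then the union of their witnesses shows that $t$ is good. So each node of $E$ has at least half of its successors in $E$. Suppose that $E\ne\emptyset$. Lemma~\ref{l:thin} gives $S\le T$ with $S\setminus E$ finite, and we may strengthen $S$ to decide $\dot a$. Take $t\in S$ so long that $t\in E$ and all nodes of $S$ of length at least $|t|$ are $K$-thick in $S$. Then $S[t]\le_KT[t]$, so $t$ is good, a contradiction.

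Thus all nodes of $T$ of length $k$ are good, and the union of their witnesses is the required condition.
\end{proof}

To keep $\cov(\iN)$ small we preserve an ultrafilter. A non-principal ultrafilter $\iU$ on $\om$ is \emph{selective} if for all $A_0,A_1,\ldots\in\iU$ there is $J\in\iU$ such that $j'\in A_j$ whenever $j<j'$ are in $J$. Selective ultrafilters exist under the Continuum Hypothesis. They are \emph{P-points}: for all $A_0,A_1,\ldots\in\iU$ there is $A\in\iU$ with every $A\setminus A_j$ finite.

\begin{lemma}
\label{l:ultra}
If $\iU$ is selective, then $\PP$ forces that every $z\in2^\om$ is constant on a member of $\iU$. That is, $\iU$ generates an ultrafilter in the extension.
\end{lemma}

\begin{proof}
Let a name $\dot z$ and a condition $T$ be given. By Lemma~\ref{l:read} we may assume that $T$ decides $\dot z(j)$ at level $h(j)$, where $h$ is strictly increasing. For each $j$ define a colouring $c_j\colon T\to2$. If $|t|\ge h(j)$, let $c_j(t)$ be the value of $\dot z(j)$ forced by $T[t]$. Colour the shorter nodes downwards by the rule
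\begin{equation}
\label{e:rule}
\text{$t$ has colour $1$ iff at least two thirds of its successors have colour $1$.}
\end{equation}
The rule then holds at every node. Let $c$ be the pointwise limit of the $c_j$ along $\iU$. On any finite set of nodes, $c$ agrees with $c_j$ for $\iU$-almost all $j$, so $c$ obeys \eqref{e:rule} too.

Let $e$ be the largest value taken by $c$, and fix $t_0$ with $c(t_0)=e$. For all $j$ and $t$,
\begin{equation}
\label{e:third}
\begin{gathered}
\text{if $c(t)=c_j(t)=e$, then $c(s)=c_j(s)=e$}\\
\text{for at least a third of the successors $s$ of $t$.}
\end{gathered}
\end{equation}
For $e=1$ this comes from intersecting two sets of proportion at least two thirds. For $e=0$ the colouring $c$ is constant, and we only need \eqref{e:rule} for $c_j$.

By selectivity there is $J\in\iU$ such that, for $j<j'$ in $J$, the colourings $c_{j'}$ and $c$ agree on all nodes of length at most $h(j)$. Shrink $J$ within $\iU$ so that $t_0$ belongs to
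\[
E=\{t\in T: c_j(t)=e\text{ for all }j\in J\}.
\]
Let $t\in E$. Then $c(t)=e$, since $J\in\iU$. Take the least $j\in J$ with $h(j)>|t|$, and let $s$ be a successor of $t$ with $c(s)=c_j(s)=e$. For $j'<j$ in $J$ we have $h(j')\le|t|$, so $c_{j'}(s)=c_{j'}(t)=e$. For $j'>j$ in $J$ we have $c_{j'}(s)=c(s)=e$, because $|s|\le h(j)$. Hence $s\in E$.

By \eqref{e:third}, Lemma~\ref{l:thin} applies to $E$. The resulting $S\le T$ forces $\dot z(j)=e$ for all $j\in J$.
\end{proof}

It remains to deal with $\non(\iN)$. A \emph{test} is a sequence $f$ of clopen subsets of $2^\om$ with $\lambda(f(l))\le2^{-l}$; clopen sets are identified with their finite codes. Every nullset is contained in $\bigcap_k\bigcup_{l\ge k}f(l)$ for some test $f$. So $x$ is random over a countable $\MM\prec H(\chi)$ iff for each test $f\in\MM$ we have $x\in f(l)$ for only finitely many $l$. Here $\chi$ is a sufficiently large regular cardinal. The following is the standard iterable form of ``the ground model reals do not become null''.

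\begin{definition}
\label{d:pres}
A forcing $\QQ$ \emph{preserves random reals} if the following holds. Let $\MM\prec H(\chi)$ be countable with $\QQ\in\MM$, and let $x$ be random over $\MM$. Suppose that $\MM$ contains tests $f_0,\dots,f_a$, names for tests $\dot f_0,\dots,\dot f_a$, and a decreasing sequence $(p_m)_{m\in\om}$ of conditions with $p_m\Vdash\dot f_j\res m=f_j\res m$ for $j\le a$. Then there is an $\MM$-generic $q\le p_0$ which forces that $x$ is random over $\MM[\dot G]$ and that
\begin{equation}
\label{e:pres}
x\notin\bigcup_{l\ge k}f_j(l)\implies x\notin\bigcup_{l\ge k}\dot f_j(l)\qquad(j\le a,\ k\in\om).
\end{equation}
\end{definition}

\begin{lemma}
\label{l:random}
$\PP$ preserves random reals and is proper.
\end{lemma}

\begin{proof}
Properness is the special case where the tests consist of empty sets and $(p_m)$ is constant, so we only prove the first statement.

Suppose that $S$ decides a name $\dot A$ for a clopen set at level $h$. Then each branch of $S$ determines a value of $\dot A$ through its node of length $h$. For $z\in2^\om$, let $\mu_S(z\in\dot A)$ be the measure of the set of branches whose value contains $z$. This number does not change when $S$ is replaced by some $S'\le_hS$. Moreover, $\int\mu_S(z\in\dot A)\,d\lambda(z)$ is a weighted average of the $\lambda$-measures of the possible values of $\dot A$.

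Take the data of Definition~\ref{d:pres}. Extend $\dot f_0,\dots,\dot f_a$ to a list $(\dot f_j)_{j\in\om}$ of all names for tests in $\MM$, and list the names for ordinals in $\MM$ as $(\dot\alpha_i)_{i\in\om}$. Let $\dot A^i_l$ name $\bigcup_{j\le a+i}\dot f_j(l)$, a clopen set of measure at most $(a+i+1)2^{-l}$. We construct conditions $T_i\in\MM$ and strictly increasing sequences $(m_i)$, $(K_i)$ such that $T_0\le p_{m_0}$ and
\begin{enumerate}[(1)]
\item $T_i$ reads $\dot\alpha_i,\dot A^i_0,\dot A^i_1,\ldots$,
\item $\sum_{l\ge m_i}\mu_{T_i}(x\in\dot A^i_l)<2^{-i-2}$,
\item $T_{i+1}\le_{K_i}T_i$, and $T_i$ decides $\dot A^i_l$ at level $K_i$ for all $l<m_{i+1}$.
\end{enumerate}

At step $i$, use Lemma~\ref{l:read} to choose, for each $m\in\om$, a candidate $S_m$ for $T_i$ satisfying (1). If $i=0$, take $S_m\le p_m$. If $i>0$, take $S_m\le_{K(m)}T_{i-1}$, where $K(m)\ge1$ exceeds the $K_j$ already fixed and $T_{i-1}$ decides $\dot A^{i-1}_l$ at level $K(m)$ for all $l<m$. These requirements have only finitely many parameters, all in $\MM$, so we can choose the sequence $(S_m,K(m))_{m\in\om}$ in $\MM$. Then the Borel function
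\[
g(z)=\sum_{m\in\om}\ \sum_{l\ge m}\mu_{S_m}(z\in\dot A^i_l)
\]
belongs to $\MM$, and $\int g\,d\lambda\le(a+i+1)\sum_m2^{1-m}<\infty$. As $x$ is random over $\MM$, we get $g(x)<\infty$. So for all large $m$ the inner sum at $x$ is less than $2^{-i-2}$. Let $m_i$ be such an $m$, larger than the earlier ones. Put $T_i=S_{m_i}$ and, if $i>0$, $K_{i-1}=K(m_i)$.

Let $T=\bigcap_iT_i$, so that $T\le_{K_i}T_i$ by Remark~\ref{r:fusion}. This condition is $\MM$-generic, since $T_i$ forces $\dot\alpha_i$ into a finite set belonging to $\MM$. By (2) and (3),
\[
\sum_{i\in\om}\ \sum_{m_i\le l<m_{i+1}}\mu_T(x\in\dot A^i_l)\le\frac12 .
\]
Lemma~\ref{l:measure} gives $S\le T$ whose branches avoid all the events in this sum. Thus $S$ forces $x\notin\dot A^i_l$ for $m_i\le l<m_{i+1}$, and therefore
\[
S\Vdash x\notin\dot f_j(l)\qquad\text{whenever } j\le a+i\text{ and }l\ge m_i.
\]
In particular, $S$ forces that $x$ is random over $\MM[\dot G]$. The case $i=0$ gives \eqref{e:pres}, because $S\le p_{m_0}$ forces $\dot f_j(l)=f_j(l)$ for $j\le a$ and $l<m_0$.
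\end{proof}

\section{The model for the theorem of Elekes and Stepr\=ans}
\label{s:model}

We use the following classical results.

\begin{fact}
\label{f:iter}
Let $(V_\alpha)_{\alpha\le\delta}$ be the successive extensions of $V=V_0$ given by a countable support iteration of proper forcings.
\begin{enumerate}[\upshape(a)]
\item The iteration is proper. If every iterand is $\om^\om$-bounding, then so is the iteration \textup{(Shelah \cite[Chapters III and VI]{Sh})}.
\item Suppose that $V$ satisfies the Continuum Hypothesis, $\delta=\om_2$, and every iterand is forced to have size at most $\mathfrak c$. Then cardinals are preserved, $\mathfrak c\le\om_2$ in $V_{\om_2}$, and any $\om_1$ reals of $V_{\om_2}$ lie in a single $V_\alpha$ with $\alpha<\om_2$ \textup{(Shelah \cite[Chapter III]{Sh})}.
\item If $\delta$ is a limit ordinal and a P-point of $V$ generates a P-point in $V_\alpha$ for all $\alpha<\delta$, then it generates a P-point in $V_\delta$ \textup{(Blass and Shelah \cite[Theorem 4.1]{BS}; also \cite[Section 6.2]{BJ})}.
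\item If every iterand preserves random reals, then $2^\om\cap V$ is not null in $V_\delta$.
\end{enumerate}
\end{fact}

Part (d) goes back to Judah and Shelah \cite{JS}, see also \cite{Go}. In the form above it is \cite[Theorem~2.4]{GK}, applied to the relations $f\mathrel{R_k}x\iff x\notin\bigcup_{l\ge k}f(l)$. That theorem says that a dense subset of the iteration preserves random reals, so no test in the extension covers $2^\om\cap V$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Start from a model $V$ of the Continuum Hypothesis, iterate $\PP$ with countable support for $\om_2$ steps, and put $W=V_{\om_2}$. By Lemmas~\ref{l:read} and~\ref{l:random}, parts (a), (b) and (d) of Fact~\ref{f:iter} apply. So in $W$ the $\om_1$ reals of $V$ are dominating and non-null. Hence $\mathfrak d=\non(\iN)=\om_1$ and $\mathfrak c\le\om_2$.

Consider $\om_1$ members of $\iN^r_n$ in $W$. Enlarge each to a set $\bigcap_m\bigcup_kB_{m,k}$, where the $B_{m,k}$ are rational balls with $\sum_k(\diam B_{m,k})^r<2^{-m}$. By (b), all these arrays of balls lie in one $V_\alpha$ with $\alpha<\om_2$. If $y$ is the next generic real, then $\pi(y)$ lies in none of the sets, by Lemma~\ref{l:haus}. So $\om_2\le\cov(\iN^r_n)\le\mathfrak c\le\om_2$.

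Finally, fix a selective ultrafilter $\iU$ in $V$. Whenever $\iU$ generates an ultrafilter in $V_\alpha$, that ultrafilter is selective. Indeed, let $(A_j)_{j\in\om}\in V_\alpha$ be a sequence of members of $\iU$. By properness they all belong to a countable subfamily of $\iU$ in $V$, so there is $A\in\iU$ with every $A\setminus A_j$ finite. By (a) there is $b\in\om^\om\cap V$ with $A\setminus[0,b(j))\subset A_j$ for all $j$. Now apply selectivity in $V$ to the sets $A\setminus[0,b(j))$.

It follows by induction that $\iU$ generates a selective ultrafilter in every $V_\alpha$: use Lemma~\ref{l:ultra} at successors and (c) at limits. So in $W$ the nullsets
\[
\{z\in2^\om: z\text{ is constant on }J\}\qquad(J\in\iU)
\]
cover $2^\om$. There are $\om_1$ of them, hence $\cov(\iN)=\om_1$.
\end{proof}

The model does not depend on $n$ or $r$. Since $\add(\iN)\le\cov(\iN)$ and $\non(\iN^{1/2}_1)\le\non(\iN)$, we recover both applications in \cite{ES}.

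\begin{corollary}
Question~\ref{q:F} has a negative answer, and Question~\ref{q:HL} has a positive one.
\end{corollary}

\section{Further results}

The sizes of the sets $\Sigma_k$ mattered only in Lemma~\ref{l:haus}. Longer words let us treat gauge functions arbitrarily close to that of Lebesgue measure. Let $\varphi\colon[0,\infty)\to[0,\infty)$ be continuous and non-decreasing with $\varphi(0)=0$. Define $\iN^\varphi_n$ like $\iN^r_n$, with $\varphi(\diam A_k)$ in place of $(\diam A_k)^r$.

\begin{proposition}
If $\varphi$ is coded in the ground model and $\varphi(d)/d^n\to\infty$ as $d\to0+$, then Theorem~\ref{t:main} holds with $\iN^\varphi_n$ in place of $\iN^r_n$.
\end{proposition}

\begin{proof}
Choose $0=L_0<L_1<\cdots$ such that $2^{(k+1)^2-nl}\le\varphi(2^{-l-1})$ whenever $k\ge1$ and $nl\ge L_k$. Let $\Sigma_k$ be the set of binary words of length $L_{k+1}-L_k$. If $k\ge1$ and $w$ is a word of length $nl\in[L_k,L_{k+1})$, then \eqref{e:mass} for nodes of length $k+1$ gives $\mu_T(\cyl w)\le C_0\varphi(2^{-l-1})$. Counting cubes as before, $\pi^{-1}(A)$ has outer $\mu_T$-measure at most $2^nC_0\varphi(\diam A)$ when $\diam A$ is small. So Lemma~\ref{l:haus} holds for $\iN^\varphi_n$, and the rest of the proof is the same.
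\end{proof}

\section{Open problems}

A countable support iteration of this kind cannot make the continuum larger than $\om_2$, so the method says nothing about the following.

\begin{problem}
Is $\cov(\iN)=\mathfrak d=\non(\iN)=\om_1$ consistent with $\cov(\iN^r_n)>\om_2$?
\end{problem}

\end{document}
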